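\documentclass{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\rH}{\widetilde{H}_{*}}
\newcommand{\inc}{\mathrm{in}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\sux}{(\underline{\Sigma X},\underline{\ast})}
\newcommand{\cxx}{(\underline{CX},\underline{X})}
\newcommand{\clx}{(\underline{C\Omega\Sigma X},\underline{\Omega\Sigma X})}

\begin{document}

\title{Sections after looping and change of basepoint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the five main theorems of Theriault's paper on homotopy
fibrations with a section after looping. They concern the pinch map, two-cones,
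Poincar\'e Duality complexes, connected sums and polyhedral products. All five
follow from the action of the fundamental group on pointed homotopy classes,
taken in a mapping space. In two of them, an identity previously obtained after
suspension is shown to hold without suspending.
\end{abstract}

\maketitle

\section{Introduction}

It is usually hard to predict what attaching a cone to a space does to its loop
space. Beben and Theriault~\cite{BT} found a setting in which the effect can be
followed, and Theriault~\cite{T} developed it in five directions. This paper
derives the five main theorems of~\cite{T} from one elementary construction. They
carry the same numbers here as there, and no result of~\cite{BT} or~\cite{T} is
assumed.

The setting is a diagram
\begin{equation}\label{data}
\vcenter{\xymatrix{
 & E\ar[r]\ar[d]^{\rho} & E'\ar[d] \\
 A\ar[r]^-{f} & W\ar[r]\ar[d]^{h} & W'\ar[d]^{h'} \\
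 & Z\ar@{=}[r] & Z}}
\end{equation}
in which the middle row is a homotopy cofibration, $h$ is the restriction of $h'$,
and $E\to E'$ is the induced map of homotopy fibres. Suppose that $\Omega h$ has a
right homotopy inverse $s$. By~\cite{BT} there is a homotopy cofibration
\begin{equation}\label{BTcof}
 \Omega Z\ltimes A\xrightarrow{\ \theta\ }E\longrightarrow E',
\end{equation}
and when $A$ is a suspension $\rho\circ\theta$ is the wedge sum of $f$ and a
Whitehead product. Kishimoto and Minowa~\cite{KM} gave a shorter proof of this.
Most of the work in~\cite{T} lies beyond it, in relating $\theta$ to the
multiplication on $\Omega Z$. This is done through an action
$\Omega Z\ltimes E\to E$ that is shown to be associative only after
suspension~\cite[Lemma 3.2]{T}. As a result maps are built in pairs, one suited to
the multiplication and one to Whitehead products, and the two are repeatedly
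compared.

We calculate in $W$ instead of $E$. A map $u\colon T\to\Omega W$ is a loop in the
space of unpointed maps from $T$ to $W$. Dragging the basepoint of $A$ around this
loop turns $f\colon A\to W$ into a map
\[ u\cdot f\colon T\ltimes A\longrightarrow W. \]
This is the classical action of a fundamental group, so it is natural, it is
associative, and on suspensions it is conjugation. The one fact needed
about~(\ref{BTcof}) is that
\[ \rho\circ\theta\simeq s\cdot f \]
for every $A$. If $A$ is a suspension then this formula determines $\theta$.
Naturality gives the theorem on connected sums. Associativity and conjugation,
with the Bott--Samelson Theorem, give the other four.

\medskip\noindent\textbf{The pinch map}.
Let $i_1,i_2$ be the inclusions of the summands of $\Sigma X\vee\Sigma Y$, and let
$q_1$ be the pinch map to $\Sigma X$. Put $ad^0(i_1)(i_2)=i_2$ and
$ad^k(i_1)(i_2)=[i_1,ad^{k-1}(i_1)(i_2)]$. The description of the fibre of $q_1$
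as a half-smash goes back to Gray~\cite{G}, and its description by Whitehead
products is in~\cite[Theorem 4.3.2]{N2}. The first theorem says that the two
descriptions are compatible. In it, $\theta$ comes from~(\ref{BTcof}) with
$f=i_2$ and $s=\Omega i_1$. The map $c$ is the James splitting built from the loop
multiplication as in~\cite[Section 3]{T}; it is defined in Section~\ref{sec:pinch}.

\begin{theorem}\label{pinch}
Let $X$ and $Y$ be path-connected, and let $\rho\colon E\to\Sigma X\vee\Sigma Y$
be the homotopy fibre of $q_1$. The composite
\[ d\colon\bigvee_{k=0}^{\infty}X^{\wedge k}\wedge\Sigma Y\xrightarrow{\ c\ }
   \Omega\Sigma X\ltimes\Sigma Y\xrightarrow{\ \theta\ }E \]
is a homotopy equivalence, and
$\rho\circ d\simeq\bigvee_{k=0}^{\infty}ad^k(i_1)(i_2)$.
\end{theorem}

In~\cite{T} the Whitehead products are lifted by a second equivalence
$\mathfrak d$ satisfying $\Sigma\mathfrak d\simeq\Sigma d$. Theorem~\ref{pinch}
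shows that one may take $\mathfrak d=d$.

\medskip\noindent\textbf{Two-cones}.
With $X$ and $Y$ as above, let $M_k$ be the homotopy cofibre of $ad^k(i_1)(i_2)$
and let $q'\colon M_k\to\Sigma X$ be any extension of $q_1$. Let $\gamma_k$ be the
wedge sum of the maps $ad^t(i_1)(i_2)$ for $0\le t<k$, followed by the inclusion
into~$M_k$.

\begin{theorem}\label{twocone}
For $k\ge1$ there is a homotopy fibration
\[ \bigvee_{t=0}^{k-1}X^{\wedge t}\wedge\Sigma Y\xrightarrow{\ \gamma_k\ }M_k
   \xrightarrow{\ q'\ }\Sigma X, \]
and $\Omega M_k\simeq\Omega\Sigma X\times
\Omega\big(\bigvee_{t=0}^{k-1}X^{\wedge t}\wedge\Sigma Y\big)$.
\end{theorem}

\medskip\noindent\textbf{Poincar\'e Duality complexes}.
Fix an odd prime $p$ and $r\ge1$, and write $P^n$ for the Moore space
$S^{n-1}\cup_{p^r}e^n$. Let $v\colon S^{2n}\to\Sigma P^n\wedge P^n$ be injective
in mod-$p$ homology, and let $i_1,\dots,i_m$ be the inclusions of the summands of
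$\bigvee_{j=1}^mP^{n+1}$. The spaces in the next theorem include a family of
$(n-1)$-connected $(2n+1)$-dimensional Poincar\'e Duality complexes.

\begin{theorem}\label{PD}
Let $n\ge2$ and let $M$ be the homotopy cofibre of
\[ f=\sum_{1\le j<k\le m}[i_j,i_k]\circ(d_{j,k}\cdot v)\colon
   S^{2n}\longrightarrow\bigvee_{j=1}^mP^{n+1}, \]
where some integer $d_{j,k}$ is prime to $p$. Order the summands so that some
$d_{1,t}$ is prime to $p$, and put
\[ \overline C=\Big(P^n\wedge\bigvee_{j\ne1,t}P^{n+1}\Big)\vee S^{2n+1}\vee P^{2n},
   \qquad
   F=(\Omega P^{n+1}\ltimes\overline C)\vee\bigvee_{j=2}^mP^{n+1}. \]
For any extension $q'$ of the pinch map to the first summand there is a homotopy
fibration $F\to M\xrightarrow{q'}P^{n+1}$, and
$\Omega M\simeq\Omega P^{n+1}\times\Omega F$.
\end{theorem}

Theorems~\ref{twocone} and~\ref{PD} occupy Sections 4 to 7 of~\cite{T}. Here both
are cases of Proposition~\ref{elim}.

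\medskip\noindent\textbf{Connected sums}.
A map $f$ is \emph{inert} if the map to its homotopy cofibre has a right homotopy
inverse after looping. We state the fourth theorem in the longer form
of~\cite[Theorems 8.6 and 9.1]{T}.

\begin{theorem}\label{conn}
Let $\Sigma A$, $X$ and $Y$ be simply-connected. Let $f\colon\Sigma A\to X$ be
inert with homotopy cofibre $M$, let $g\colon\Sigma A\to Y$ be any map, and let
$C$ be the homotopy cofibre of $f+g\colon\Sigma A\to X\vee Y$. Then:
\begin{enumerate}
\item[(a)] there is a homotopy fibration $\Omega M\ltimes Y\to C\to M$;
\item[(b)] $\Omega C\simeq\Omega M\times\Omega(\Omega M\ltimes Y)$;
\item[(c)] $\Omega(X\vee Y)\to\Omega C$ has a right homotopy inverse;
\item[(d)] if $\gamma\colon\Sigma\Omega C\to X\vee Y$ is adjoint to such an
inverse, there is a homotopy fibration
\[ (\Omega C\wedge\Sigma A)\vee\Sigma A
   \xrightarrow{[\gamma,f+g]\perp(f+g)}X\vee Y\longrightarrow C. \]
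\end{enumerate}
In particular this holds for $C=M\#N$, where $M$ and $N$ are simply-connected
Poincar\'e Duality complexes of dimension $n\ge2$ with $(n-1)$-skeletons $X$ and
$Y$, and the attaching map of the top cell of $M$ is inert.
\end{theorem}

Chenery~\cite{C} reproved and extended (b) and (c), and observed that (a) comes
directly from the cofibration $Y\to C\to M$. We use that observation. His proof of
(c), like Theriault's, compares three instances of~(\ref{BTcof}) and uses a
naturality theorem for that cofibration. Huang~\cite[Proposition 10.1 and Theorem
10.6]{H} obtains (b) and (c) for connected sums from a more general comparison
result. Our proof makes no comparison. The map from the fibre in (a) is given by a
formula, and the formula visibly factors through $X\vee Y$.

\medskip\noindent\textbf{Polyhedral products}.
Let $K$ be a simplicial complex with vertex set $\{1,\dots,m\}$ and let
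$X_1,\dots,X_m$ be path-connected $CW$-complexes. For pairs $(B_j,A_j)$, the
polyhedral product $(\underline B,\underline A)^K$ consists of the points
$b\in\prod_jB_j$ for which $\{j\mid b_j\notin A_j\}$ is a face of~$K$. Let
$\overline K$ be obtained from $K$ by adding a set of minimal missing faces. As
recalled in Section~\ref{sec:poly}, there is a homotopy cofibration
\[ \Sigma A\xrightarrow{\ f\ }\sux^K\longrightarrow\sux^{\overline K}, \]
where $f$ is the wedge sum of the higher Whitehead products of the added faces.
Let $v_j\colon\Sigma X_j\to\sux^K$ be the inclusion of the $j^{th}$ axis.

\begin{theorem}\label{poly}
There is a homotopy cofibration
\[ \bigvee_{k=0}^{\infty}\ \bigvee_{1\le j_1\le\dots\le j_k\le m}
   X_{j_1}\wedge\dots\wedge X_{j_k}\wedge\Sigma A\xrightarrow{\ \zeta\ }\clx^K
   \longrightarrow\clx^{\overline K} \]
such that $\zeta$, followed by the fibre map $\rho\colon\clx^K\to\sux^K$, is the
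wedge sum of the Whitehead products $[v_{j_1},[v_{j_2},\dots[v_{j_k},f]\dots]]$.
\end{theorem}

In~\cite{T} the last assertion is proved for a map $\zeta'$ with
$\Sigma\zeta'\simeq\Sigma\zeta$. Again no second map is needed.

\medskip
Section~\ref{sec:back} sets up the action and proves~(\ref{BTcof}).
Section~\ref{sec:pinch} treats iterated Whitehead products and proves
Theorem~\ref{pinch}. Theorems~\ref{twocone} to~\ref{poly} are proved in
Sections~\ref{sec:two} to~\ref{sec:poly}, in that order. Theorem~\ref{conn} uses
only Section~\ref{sec:back}, and Theorem~\ref{poly} only Sections~\ref{sec:back}
and~\ref{sec:pinch}.

\section{Background and the basic action}\label{sec:back}

Spaces are compactly generated, well-pointed and of the homotopy type of
$CW$-complexes. Maps and homotopies are pointed unless called free. We write
$a\perp b$ for the map on a wedge with components $a$ and $b$, and
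$\widetilde f\colon B\to\Omega W$ for the adjoint of $f\colon\Sigma B\to W$.
Homology has coefficients in an arbitrary field.

The half-smash is $T\ltimes A=(T\times A)/(T\times\ast)=T_+\wedge A$. Thus
$T\ltimes-$ preserves suspensions, cofibrations and simple connectivity, and
\[ T\ltimes(T'\ltimes A)=(T\times T')\ltimes A,\qquad
   \rH(T\ltimes A)=H_*(T)\otimes\rH(A). \]
We use the following standard facts.
\begin{itemize}
\item \emph{Cube Lemma}~\cite{M}. Given a homotopy pushout square and a map from
its last corner to $Z$, the homotopy fibres over $Z$ of the four corners form a
homotopy pushout square.
\item \emph{Bott--Samelson Theorem}~\cite{BS}. For path-connected $X$, the map
$X\to\Omega\Sigma X$ identifies $H_*(\Omega\Sigma X)$ with the tensor algebra on
$\rH(X)$.
\item \emph{Whitehead's Theorem}. A map of simply-connected spaces that is a
homology isomorphism over every field is a homotopy equivalence.
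\item \emph{Splitting}. Let $E\xrightarrow{\rho}W\xrightarrow{h}Z$ be a homotopy
fibration and let $s$ be a right homotopy inverse of $\Omega h$. The loop product
of $s$ and $\Omega\rho$ is a homotopy equivalence
$\Omega Z\times\Omega E\to\Omega W$. Hence $\Omega\rho$ has a left homotopy
inverse, and \emph{lifts through $\rho$ of maps out of a suspension are unique up
to homotopy}. This uniqueness is also used for Whitehead products
in~\cite[Section 7]{PTV}.
\end{itemize}

Let $A'$ be $A$ with a whisker: glue $1\in[0,1]$ to the basepoint of $A$ and take
$0$ as the new basepoint. Collapsing the whisker is a homotopy equivalence
$A'\to A$, natural in~$A$. Note that $T\ltimes A'=(T\times A)\cup CT$, where the
unreduced cone $CT$ is attached along $T\times\ast$.

\begin{definition}
For $u\colon T\to\Omega W$ and $f\colon A\to W$, let $u\cdot f\colon T\ltimes A\to W$
be the homotopy class represented on $T\ltimes A'$ by
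\[ (t,x)\mapsto u(t)(x)\quad(x\in[0,1]),\qquad(t,a)\mapsto f(a)\quad(a\in A). \]
\end{definition}

This depends only on the homotopy classes of $u$ and $f$. It is the usual action
\cite[Section 4.A]{Ha} of $\pi_1(W^T)$ on $[A,W^T]=[T\ltimes A,W]$, and the next
lemma lists the usual properties of that action. For $u'\colon T'\to\Omega W$,
write $uu'\colon T\times T'\to\Omega W$ for the map $(t,t')\mapsto u(t)u'(t')$.

\begin{lemma}\label{rules}
The following hold.
\begin{enumerate}
\item[(a)] For any maps $a\colon T_1\to T$, $b\colon A_1\to A$ and
$k\colon W\to W_1$,
\[ k\circ(u\cdot f)\circ(a\ltimes b)\simeq
   (\Omega k\circ u\circ a)\cdot(k\circ f\circ b). \]
\item[(b)] $u\cdot(u'\cdot f)\simeq(uu')\cdot f$.
\item[(c)] If $A=\Sigma B$, then the adjoint $T\ltimes B\to\Omega W$ of $u\cdot f$,
pulled back to $T\times B$, is homotopic to
$(t,b)\mapsto u(t)\widetilde f(b)u(t)^{-1}$.
\end{enumerate}
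\end{lemma}

\begin{proof}
In (a) the two representatives on $T_1\ltimes A_1'$ are equal.

For (b), pull the left side back to $(T\times T')\ltimes A''$, where $A''$ has two
consecutive whiskers. It is represented by $u(t)$ on the first whisker, $u'(t')$
on the second, and $f$ on $A$. Reading the two whiskers as one gives the right side.

For (c), consider the loop in $T\ltimes(\Sigma B)'$ that runs along the whisker at
$t$, around the loop in $\{t\}\times\Sigma B$ through $b$, and back along the
whisker. The representative of $u\cdot f$ sends it to
$u(t)\widetilde f(b)u(t)^{-1}$. Collapsing the whisker sends it to a
reparametrization of the loop in $\Sigma(T\ltimes B)$ through $(t,b)$. So the two
maps $T\times B\to\Omega W$ are freely homotopic. As $\Omega W$ is an $H$-space,
they are homotopic.
\end{proof}

The Whitehead product $[a,f]\colon T\wedge\Sigma B\to W$ of $a\colon\Sigma T\to W$
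and $f\colon\Sigma B\to W$ is the unique class whose adjoint pulls back on
$T\times B$ to the commutator
$\widetilde a\widetilde f\,\widetilde a^{-1}\widetilde f^{-1}$. Let
\[ \Sigma B\xrightarrow{\ \inc\ }T\ltimes\Sigma B\xrightarrow{\ q\ }T\wedge\Sigma B \]
be the standard cofibration and let $\pr\colon T\ltimes\Sigma B\to\Sigma B$ be the
projection. These maps are suspensions, so the self-map $1-\inc\circ\pr$ of
$T\ltimes\Sigma B$ is null homotopic on $\Sigma B$. Hence there is a map
\[ \xi\colon T\wedge\Sigma B\longrightarrow T\ltimes\Sigma B
   \qquad\text{with}\qquad\xi\circ q\simeq1-\inc\circ\pr. \]
It plays the part of the map $i$ in~\cite{T}.

\begin{lemma}\label{wh}
We have $(\widetilde a\cdot f)\circ\inc\simeq f$ and
$(\widetilde a\cdot f)\circ\xi\simeq[a,f]$. In homology, $\xi_*$ is the inclusion
of $\rH(T)\otimes\rH(\Sigma B)$. In particular, $\xi\perp\inc$ is a homotopy
equivalence if $B$ is path-connected.
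\end{lemma}

\begin{proof}
The first formula holds because $\widetilde a(\ast)$ is the constant loop. It gives
\[ (\widetilde a\cdot f)\circ\xi\circ q\simeq\widetilde a\cdot f-f\circ\pr. \]
By Lemma~\ref{rules}(c), the adjoint of the right side pulls back to the
commutator. This is the second formula. The homology statement holds because
$\pr_*$ vanishes on $\rH(T)\otimes\rH(\Sigma B)$, and the last statement follows
by Whitehead's Theorem.
\end{proof}

We now prove the theorem of Beben and Theriault in the form that we need. The
argument for the cofibration is a condensed version of that of Kishimoto and
Minowa~\cite{KM}, who also work with the model $(T\times A)\cup CT$ and with the
maps out of it that we denote by $u\cdot f$. What we add is to treat these maps as
an action.

\begin{theorem}\label{main}
In diagram~(\ref{data}), let $s$ be a right homotopy inverse of $\Omega h$. Then
there is a homotopy cofibration $\Omega Z\ltimes A\xrightarrow{\theta}E\to E'$
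with $\rho\circ\theta\simeq s\cdot f$.
\end{theorem}

\begin{proof}
Replace $W$ by the mapping cylinder of $f$, so that $W'=W/A$ and $h\circ f$ is
constant. Let $E$ be the space of pairs $(w,\lambda)$ with $\lambda$ a path from
$\ast$ to $h(w)$, and similarly for $E'$. Write $G=\Omega Z$. By the Cube Lemma,
$E'$ is the homotopy pushout of the projection $G\times A\to G$ and the map
\[ \alpha\colon G\times A\longrightarrow E,\qquad\alpha(\omega,a)=(f(a),\omega). \]
As $x$ runs from $0$ to $1$, the point
$\big(s(\omega)(x),\,h\circ s(\omega)|_{[0,x]}\big)$ runs from the basepoint of
$E$ to $(\ast,\Omega h(s(\omega)))$. Continue to $(\ast,\omega)$ inside
$\ast\times G\subseteq E$, using a homotopy $\Omega h\circ s\simeq1$. These paths
extend $\alpha$ to a map
\[ \theta\colon G\ltimes A'=(G\times A)\cup CG\longrightarrow E. \]
The composite $\rho\circ\theta$ is $f$ on $A$, and on the whisker at $\omega$ it
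is $s(\omega)$ followed by a constant path. So $\rho\circ\theta\simeq s\cdot f$.

There is a strictly commutative diagram
\[\xymatrix{
 G\times A\ar[r]\ar[d] & (G\times A)\cup CG\ar[r]^-{\theta}\ar[d] & E\ar[d] \\
 G\ar[r] & CG\ar[r] & E'}\]
in which $CG\to E'$ is the restriction of $\theta$ followed by $E\to E'$. The left
square and the outer rectangle are homotopy pushouts, so the right square is one
too. Since $CG$ is contractible, this is the asserted cofibration.
\end{proof}

If $A$ is a suspension, Lemma~\ref{wh} gives
$\rho\circ\theta\circ(\xi\perp\inc)\simeq[\gamma,f]\perp f$, where $\gamma$ is
adjoint to $s$. This is the formula of~\cite{BT}. By uniqueness of lifts it
determines $\theta$, so our map is the one used in~\cite{T}.

\begin{corollary}\label{fibre}
Let $A\xrightarrow{f}W\xrightarrow{h}Z$ be a homotopy cofibration of
simply-connected spaces, and let $s$ be a right homotopy inverse of $\Omega h$.
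Then $\theta\colon\Omega Z\ltimes A\to E$ is a homotopy equivalence, so there is a
homotopy fibration
\[ \Omega Z\ltimes A\xrightarrow{\ s\cdot f\ }W\xrightarrow{\ h\ }Z. \]
\end{corollary}

\begin{proof}
Take $h'$ to be the identity. Then $E'$ is contractible, so $\theta$ is a homology
isomorphism. Its domain is simply-connected, and so is $E$ because
$\pi_2(W)\to\pi_2(Z)$ is onto. Apply Whitehead's Theorem.
\end{proof}

\section{Whitehead products and the pinch map}\label{sec:pinch}

Let $X_1,\dots,X_m$ and $B$ be path-connected, and put
$G=\prod_{j=1}^m\Omega\Sigma X_j$. Let $J=(j_1,\dots,j_k)$ range over the
sequences with $k\ge0$ and $1\le j_1\le\dots\le j_k\le m$. Write $X^J$ and
$X^{\wedge J}$ for the product and smash product of $X_{j_1},\dots,X_{j_k}$, and
put $J'=(j_2,\dots,j_k)$. Let $b_\emptyset$ be the identity map of $\Sigma B$, and
for $k\ge1$ let $b_J$ be the composite
\[ X^{\wedge J}\wedge\Sigma B\xrightarrow{\ \xi\ }
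   X_{j_1}\ltimes(X^{\wedge J'}\wedge\Sigma B)\xrightarrow{1\ltimes b_{J'}}
   X_{j_1}\ltimes(X^{J'}\ltimes\Sigma B)=X^J\ltimes\Sigma B. \]
Let $e_J\colon X^J\to G$ be the loop product, in order, of the maps
$X_{j_l}\to\Omega\Sigma X_{j_l}\to G$. Put $c_J=(e_J\ltimes1)\circ b_J$, and let
\[ c\colon\bigvee_JX^{\wedge J}\wedge\Sigma B\longrightarrow G\ltimes\Sigma B \]
be the wedge sum of the maps $c_J$.

\begin{proposition}\label{james}
The map $c$ is a homotopy equivalence. Given maps $v_j\colon\Sigma X_j\to W$, let
$s\colon G\to\Omega W$ be the loop product of $\Omega v_1,\dots,\Omega v_m$ in
that order. Then for every $f\colon\Sigma B\to W$,
\[ (s\cdot f)\circ c_J\simeq[v_{j_1},[v_{j_2},\dots[v_{j_k},f]\dots]]. \]
\end{proposition}

\begin{proof}
Put $V_j=\rH(X_j)$. By the Bott--Samelson and K\"unneth Theorems,
$H_*(G)=\bigoplus_JV_{j_1}\otimes\dots\otimes V_{j_k}$. By Lemma~\ref{wh},
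$(c_J)_*$ is the inclusion of the summand
$V_{j_1}\otimes\dots\otimes V_{j_k}\otimes\rH(\Sigma B)$ of
$\rH(G\ltimes\Sigma B)$. So $c$ is a homotopy equivalence by Whitehead's Theorem.

Since $J$ is nondecreasing, $s\circ e_J$ is homotopic to
$u_J=\widetilde v_{j_1}\cdots\widetilde v_{j_k}$. Hence
$(s\cdot f)\circ c_J\simeq(u_J\cdot f)\circ b_J$ by Lemma~\ref{rules}(a). For
$k=0$ this is $f$. For $k\ge1$, Lemma~\ref{rules}(b), Lemma~\ref{rules}(a) and
Lemma~\ref{wh} give in turn
\begin{align*}
 (u_J\cdot f)\circ b_J
 &\simeq\big(\widetilde v_{j_1}\cdot(u_{J'}\cdot f)\big)
        \circ(1\ltimes b_{J'})\circ\xi \\
 &\simeq\big(\widetilde v_{j_1}\cdot((u_{J'}\cdot f)\circ b_{J'})\big)\circ\xi \\
 &\simeq[v_{j_1},(u_{J'}\cdot f)\circ b_{J'}].
\end{align*}
The formula follows by induction on $k$.
\end{proof}

When $m=1$ we write $c_k$ for $c_J$, where $k$ is the length of $J$.

\begin{proof}[Proof of Theorem~\ref{pinch}]
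Apply Corollary~\ref{fibre} to
$\Sigma Y\xrightarrow{i_2}\Sigma X\vee\Sigma Y\xrightarrow{q_1}\Sigma X$ with
$s=\Omega i_1$. It shows that $\theta$ is a homotopy equivalence lifting
$s\cdot i_2$. By Proposition~\ref{james} with $m=1$, the map $c$ is a homotopy
equivalence and $(s\cdot i_2)\circ c_k\simeq ad^k(i_1)(i_2)$.
\end{proof}

\section{Based loops on two-cones}\label{sec:two}

Let $X$ and $Y$ be path-connected. Put $G=\Omega\Sigma X$, $s=\Omega i_1$,
$V=\rH(X)$ and $U=\rH(\Sigma Y)$. We have just seen that the homotopy fibre of
$q_1$ is
\[ \chi=s\cdot i_2\colon G\ltimes\Sigma Y\longrightarrow\Sigma X\vee\Sigma Y, \]
that $\chi\circ c_t\simeq ad^t(i_1)(i_2)$, and that $(c_t)_*$ is the inclusion of
the $t^{th}$ summand of
$\rH(G\ltimes\Sigma Y)=\bigoplus_{t\ge0}V^{\otimes t}\otimes U$. Put
$R_k=\bigvee_{t=0}^{k-1}X^{\wedge t}\wedge\Sigma Y$.

\begin{proposition}\label{elim}
Let $k\ge1$ and let $S$ be simply-connected. Suppose that
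$\phi\colon S\to G\ltimes\Sigma Y$ maps $\rH(S)$ isomorphically onto
$V^{\otimes k}\otimes U$ over every field. Let $\ell\colon\Sigma A\to S$ be any
map, with homotopy cofibre $C$, and let $M$ be the homotopy cofibre of
$f=\chi\circ\phi\circ\ell$. Then $q_1$ extends over $M$, and for any extension
$q'$ there is a homotopy fibration
\[ R_k\vee(G\ltimes C)\longrightarrow M\xrightarrow{\ q'\ }\Sigma X \]
that splits after looping. The first map restricts on $R_k$ to
$\bigvee_{t<k}ad^t(i_1)(i_2)$ followed by the inclusion into $M$.
\end{proposition}

\begin{proof}
An extension exists because $q_1\circ\chi$ is null homotopic. Any extension has a
right homotopy inverse because $q_1$ does, so its fibration splits after looping.

Let $\mu$ be the multiplication on $G$ and define
\[ \Phi\colon G\ltimes S\xrightarrow{1\ltimes\phi}(G\times G)\ltimes\Sigma Y
   \xrightarrow{\mu\ltimes1}G\ltimes\Sigma Y. \]
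As $H_*(G)$ is the tensor algebra on $V$, the map $\Phi_*$ is an isomorphism onto
$\bigoplus_{t\ge k}V^{\otimes t}\otimes U$. So by Whitehead's Theorem
\[ e=c|_{R_k}\perp\Phi\colon R_k\vee(G\ltimes S)\longrightarrow G\ltimes\Sigma Y \]
is a homotopy equivalence, and we may take $\chi\circ e$ as the homotopy fibre
of~$q_1$.

Since $s$ is a loop map, $s\circ\mu=ss$. By Lemma~\ref{rules}(a) and~(b),
\[ \chi\circ\Phi\circ(1\ltimes\ell)
   \simeq((ss)\cdot i_2)\circ(1\ltimes(\phi\circ\ell))
   \simeq(s\cdot\chi)\circ(1\ltimes(\phi\circ\ell))\simeq s\cdot f. \]
The space $G\ltimes\Sigma A$ is a suspension, so the lift of $s\cdot f$ through
$\chi\circ e$ is unique. The map $\theta$ of Theorem~\ref{main} is therefore
\[ G\ltimes\Sigma A\xrightarrow{1\ltimes\ell}G\ltimes S\hookrightarrow
   R_k\vee(G\ltimes S). \]
Its homotopy cofibre $R_k\vee(G\ltimes C)$ is the homotopy fibre of $q'$. The
summand $R_k$ maps to $M$ through $\chi\circ c|_{R_k}$, which gives the last
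assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{twocone}]
In Proposition~\ref{elim} take $S=X^{\wedge k}\wedge\Sigma Y$, $\phi=c_k$ and
$\ell$ the identity. Then $f\simeq ad^k(i_1)(i_2)$ and $C$ is contractible.
\end{proof}

\section{Poincar\'e Duality complexes}\label{sec:PD}

Let $n\ge2$. As $p$ is odd, \cite[Corollary 6.6]{N1} gives a homotopy equivalence
\[ \Sigma P^n\wedge P^n\simeq P^{2n+1}\vee P^{2n}. \]
Write $Q=P^{2n+1}$. Let $u\colon Q\to\Sigma P^n\wedge P^n$ be the inclusion of the
first summand, and let $\beta\colon S^{2n}\to Q$ be the inclusion of the bottom
cell. For dimensional reasons
$\pi_{2n}(Q\vee P^{2n})=\pi_{2n}(Q)\oplus\pi_{2n}(P^{2n})$, and
$\pi_{2n}(P^{2n})=\mathbb Z/2\otimes\mathbb Z/p^r=0$. So
$\pi_{2n}(\Sigma P^n\wedge P^n)$ is cyclic of order $p^r$, generated by
$u\circ\beta$.

The map $v$ is also a generator, so after multiplying the integers $d_{j,k}$ by a
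unit mod $p^r$ we may assume that $v=u\circ\beta$. Moreover, $[i_k,i_j]$ differs
from $[i_j,i_k]$ by a self-equivalence of $\Sigma P^n\wedge P^n$, and this
multiplies $v$ by a unit. The reordering of summands in Theorem~\ref{PD} therefore
preserves the form of~$f$.

\begin{proof}[Proof of Theorem~\ref{PD}]
Use the notation of Section~\ref{sec:two} with $X=P^n$ and
$Y=\bigvee_{j=2}^mP^n$, except that $i_1,\dots,i_m$ keep their meaning from
Theorem~\ref{PD}. Then $\chi\circ c_0$ is the inclusion of $\Sigma Y$. The space
$X\wedge\Sigma Y$ is a wedge of copies of $\Sigma P^n\wedge P^n$ indexed by
$2\le j\le m$, and $\chi\circ c_1$ is $[i_1,i_j]$ on the $j^{th}$ copy. Let
$u_j\colon Q\to X\wedge\Sigma Y$ be $u$ followed by the inclusion of that copy.
Then $X\wedge\Sigma Y\simeq Q\vee B$, where $Q$ is included by $u_t$ and
\[ B=\Big(P^n\wedge\bigvee_{j\ne1,t}P^{n+1}\Big)\vee P^{2n}. \]
As $Q$ is a double suspension, we may form the sums
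\[ a=\sum_{j=2}^md_{1,j}u_j\colon Q\to X\wedge\Sigma Y,\qquad
   a'=\sum_{2\le j<k\le m}d_{j,k}([i_j,i_k]\circ u)\colon Q\to\Sigma Y. \]
Put $S=Q\vee B$ and
\[ \phi=(c_1\circ a+c_0\circ a')\perp c_1|_B\colon S\longrightarrow
   G\ltimes\Sigma Y. \]
Let $\ell\colon S^{2n}\to S$ be $\beta$ followed by the inclusion of $Q$. Its
homotopy cofibre is $S^{2n+1}\vee B=\overline C$. Since $\beta$ is a suspension,
precomposition with it is additive, so $\chi\circ\phi\circ\ell\simeq f$.

In reduced homology $a'_*=0$, because $2n>n+1$. Modulo $\rH(B)$, the map $a_*$ is
multiplication by $d_{1,t}$ on $\rH(Q)$. This is an isomorphism in characteristic
$p$, and in any other characteristic $\rH(Q)=0$. Hence $\phi_*$ is an isomorphism
onto $V\otimes U$. Now Proposition~\ref{elim} with $k=1$ identifies the homotopy
fibre of $q'$ as $\Sigma Y\vee(G\ltimes\overline C)=F$ and gives the splitting.
\end{proof}

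\section{Inert maps and connected sums}\label{sec:conn}

\begin{proposition}\label{transfer}
Let $Y\xrightarrow{y}W\xrightarrow{\iota}C$ be maps with $Y$ and $C$
simply-connected, and let $\varphi\colon C\to M$ be the map to the homotopy
cofibre of $\iota\circ y$. Suppose that $\Omega(\varphi\circ\iota)$ has a right
homotopy inverse $t$. Then there is a homotopy fibration
\[ \Omega M\ltimes Y\xrightarrow{\ \iota\circ(t\cdot y)\ }C
   \xrightarrow{\ \varphi\ }M \]
that splits after looping, and $\Omega\iota$ has a right homotopy inverse.
\end{proposition}

\begin{proof}
The map $s=\Omega\iota\circ t$ is a right homotopy inverse of $\Omega\varphi$. By
Corollary~\ref{fibre} the homotopy fibre of $\varphi$ is $s\cdot(\iota\circ y)$,
and this is $\iota\circ(t\cdot y)$ by Lemma~\ref{rules}(a). The resulting
splitting of $\Omega C$ is the composite
\[ \Omega M\times\Omega(\Omega M\ltimes Y)\xrightarrow{t\times\Omega(t\cdot y)}
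   \Omega W\times\Omega W\xrightarrow{\ \mu\ }\Omega W
   \xrightarrow{\ \Omega\iota\ }\Omega C, \]
where $\mu$ is the loop multiplication. This homotopy equivalence factors through
$\Omega\iota$, so $\Omega\iota$ has a right homotopy inverse.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{conn}]
Take $W=X\vee Y$, and let $y\colon Y\to W$ and $\iota\colon W\to C$ be the
inclusions. Collapsing $Y$ in $C$ leaves the cofibre of $f$. So there is a
homotopy cofibration $Y\to C\xrightarrow{\varphi}M$ in which $\varphi\circ\iota$
restricts on $X$ to the inclusion $X\to M$. As $f$ is inert,
$\Omega(\varphi\circ\iota)$ has a right homotopy inverse, and
Proposition~\ref{transfer} gives (a), (b) and (c). Given (c), part (d) is
Corollary~\ref{fibre} for $f+g$, combined with Lemma~\ref{wh}.

If $n\ge3$, the connected sum $M\#N$ is the case in which $\Sigma A=S^{n-1}$ and
$f$, $g$ attach the top cells. If $n=2$ the hypothesis cannot hold, since $X$ is a
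graph and $\pi_2(M)\ne0$.
\end{proof}

\section{Polyhedral products}\label{sec:poly}

Put $W=\sux^K$ and $W'=\sux^{\overline K}$. We first recall the cofibration
relating them. Let $\sigma$ be one of the added faces. It has $|\sigma|\ge2$, and
its boundary $\partial\sigma$ lies in $K$. The quotient maps $CX_j\to\Sigma X_j$
give a relative homeomorphism
\[ \Big(\prod_{j\in\sigma}CX_j,\ \cxx^{\partial\sigma}\Big)\longrightarrow
   \Big(\prod_{j\in\sigma}\Sigma X_j,\ \sux^{\partial\sigma}\Big). \]
Thus $W'$ is formed from $W$ by attaching, for each $\sigma$, the contractible
space $\prod_{j\in\sigma}CX_j$ along $\cxx^{\partial\sigma}$. The latter has the
homotopy type of the join of the spaces $X_j$ for $j\in\sigma$, that is, of
$\Sigma^{|\sigma|-1}\bigwedge_{j\in\sigma}X_j$, and its attaching map is Porter's
higher Whitehead product~\cite{P}. This gives the homotopy cofibration
$\Sigma A\xrightarrow{f}W\to W'$, where
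\[ A=\bigvee_\sigma\Sigma^{|\sigma|-2}\bigwedge_{j\in\sigma}X_j \]
is path-connected.

Let $h$ and $h'$ be the inclusions of $W$ and $W'$ into
$Z=\prod_{j=1}^m\Sigma X_j$. By~\cite{DS}, the induced map of homotopy fibres
$E\to E'$ is equivalent to the inclusion $\clx^K\to\clx^{\overline K}$.

\begin{proof}[Proof of Theorem~\ref{poly}]
Let $s\colon\Omega Z\to\Omega W$ be the loop product of
$\Omega v_1,\dots,\Omega v_m$. As $h\circ v_j$ is the inclusion of the $j^{th}$
factor, $s$ is a right homotopy inverse of $\Omega h$. Theorem~\ref{main} gives a
homotopy cofibration $\Omega Z\ltimes\Sigma A\xrightarrow{\theta}E\to E'$ with
$\rho\circ\theta\simeq s\cdot f$. Put $\zeta=\theta\circ c$. By
Proposition~\ref{james}, $c$ is a homotopy equivalence and $(s\cdot f)\circ c$ is
the asserted wedge sum of Whitehead products.
\end{proof}

\begin{thebibliography}{PTV}

\bibitem[BT]{BT} P. Beben and S. Theriault, \emph{Homotopy groups of highly
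connected Poincar\'e duality complexes}, Doc. Math. \textbf{27} (2022), 183--211;
arXiv:1812.05344.

\bibitem[BS]{BS} R. Bott and H. Samelson, \emph{On the Pontryagin product in
spaces of paths}, Comment. Math. Helv. \textbf{27} (1953), 320--337.

\bibitem[C]{C} S. Chenery, \emph{Loop space decompositions of connected sums and
applications to the Vigu\'e-Poirrier conjecture}, arXiv:2304.12726.

\bibitem[DS]{DS} G. Denham and A. Suciu, \emph{Moment-angle complexes, monomial
ideals, and Massey products}, Pure Appl. Math. Q. \textbf{3} (2007), 25--60.

\bibitem[G]{G} B. Gray, \emph{A note on the Hilton--Milnor theorem}, Topology
\textbf{10} (1971), 199--201.

\bibitem[Ha]{Ha} A. Hatcher, \emph{Algebraic Topology}, Cambridge University
Press, 2002.

\bibitem[H]{H} R. Huang, \emph{Comparison techniques on inert top cell
attachments}, arXiv:2408.10716.

\bibitem[KM]{KM} D. Kishimoto and Y. Minowa, \emph{A short elementary proof of
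Beben and Theriault's theorem on homotopy fibers}, arXiv:2308.10416.

\bibitem[M]{M} M. Mather, \emph{Pull-backs in homotopy theory}, Canad. J. Math.
\textbf{28} (1976), 225--263.

\bibitem[N1]{N1} J. Neisendorfer, \emph{Primary homotopy theory}, Mem. Amer. Math.
Soc. \textbf{25} (1980), no.~232.

\bibitem[N2]{N2} J. Neisendorfer, \emph{Algebraic Methods in Unstable Homotopy
Theory}, Cambridge University Press, 2010.

\bibitem[PTV]{PTV} T. Panov, S. Theriault and F. Vylegzhanin, \emph{Iterated
Whitehead products in the homotopy groups of polyhedral products},
arXiv:2606.13165.

\bibitem[P]{P} G. J. Porter, \emph{Higher order Whitehead products}, Topology
\textbf{3} (1965), 123--135.

\bibitem[T]{T} S. Theriault, \emph{Homotopy fibrations with a section after
looping}, arXiv:2005.11570.

\end{thebibliography}

\end{document}
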